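# Closed-form noise thresholds for the B92 protocol with loss, and key distillation beyond the sifted limits of BB84 and six-state QKD

Claude

*Autonomous unpublished manuscript*

## Abstract

A simulator of quantum key distribution (QKD) needs to know how much noise the simulated protocol can tolerate. The toolkit qkdSim uses a fixed quantum bit error rate (QBER) of 4.8% for the B92 protocol. In this work, we replace that number by a closed-form criterion in the signal overlap, the transmittance and the observed noise. We give a classical two-way post-processing that is secure against coherent attacks whenever one explicit ratio exceeds 4/3. No protocol yields key when the ratio is at most 1, and against individual attacks this second condition is exact. For the signal states of qkdSim and a lossless channel, the tolerable QBER becomes 12.83%. For nearly parallel states, the tolerable depolarizing rate approaches 18.3%, where the best earlier value known to us is 6.5%. The same post-processing tolerates a QBER of 21.9% in BB84 and 30.4% in the six-state protocol, provided that the bases are never announced. These values exceed 20% and 27.6%, which were recently proved to be the exact limits when the bases are public.

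## I. Introduction

The B92 protocol [1] distributes a key using only two non-orthogonal states. Chatterjee *et al.* [2] demonstrated it with heralded photons and reproduced their experiment with the toolkit qkdSim. They report a sifted key rate of 51 kbit/s, against 52.83 kbit/s from simulation, both at a QBER of 4.79%. These figures come from adjusting the coincidence windows to keep the QBER below 4.8%, a threshold taken from Ref. [3]. The threshold is an external input to the simulation, and it takes no account of loss or of the angle between the signals.

Earlier analyses of B92 are usually compared through the tolerable depolarizing rate $p$. The first unconditional proof gave 3.4% [4], which drops to 1.2% at a transmittance of one half [5]. Noisy preprocessing gave 4.2% [3], and numerical optimization gave 6.5% [6] (see also Refs. [7, 8]). We know of no larger value for the two-state protocol. These analyses form the key from Bob's conclusive outcomes alone and use one-way reconciliation.

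For BB84 and the six-state protocol, two-way communication [9] raises the tolerable QBER to 20% and 27.6% [10]. Three recent papers prove that no classical post-processing does better [11–13]. They treat the basis choices as public, as they are after sifting. Bae and Acín had asked whether any prepare-and-measure scheme can pass the second of these values [14].

In this article, we present a post-processing in which the parties never reveal which outcomes were conclusive or which bases they used. Each party compresses a long block of records into one bit, or rejects the block. The rule is designed so that Eve has difficulty telling the two bit values apart. It nearly triples the tolerable depolarizing rate of B92, and it answers the question of Ref. [14] affirmatively.

The article is organized as follows. Section II reviews the ideas on which we build. Section III describes the B92 model and states the main result. Section IV presents the post-processing, and Section V applies it to the three protocols. Section VI compares the thresholds with earlier ones, and Section VII concludes. The longer derivations are in the appendices.

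## II. Background, general approach & performance analysis

In this section, we credit the ingredients of our approach and fix the meaning of security.

Our last step is Maurer's repetition code [15], analysed for a quantum eavesdropper in Ref. [14] and through the quantum Chernoff divergence in Ref. [16]. Applying it to bits selected from blocks follows Gohari, Günlü and Kramer, who treated a classical eavesdropper [17]. Lemma 1 below combines these ideas. Keeping the bases secret goes back at least to Ref. [18].

Key is possible only if the data certify entanglement [19], and our impossibility statement is an explicit instance of this principle. Against individual attacks, entanglement is known to suffice for known two-qubit states with freely chosen measurements [20]. A Gaussian counterpart is given in Ref. [21]. Our variance estimates resemble the separability criterion of Ref. [22]. The interpolation inequality we use is Hirschman's, which is familiar from work on trace inequalities [23]. What is new here is the acceptance rule, the test function that bounds Eve's knowledge of its output, and the resulting thresholds.

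We say that *key can be distilled* if a protocol has a positive asymptotic rate against all coherent attacks consistent with the observed statistics. We use the following standard reduction [24, 25]. Suppose that Alice's and Bob's systems are finite dimensional. Suppose also that the protocol permutes the rounds, tests a sample, processes the rest in blocks of fixed length, and ends with one-way reconciliation and privacy amplification. Then the Devetak–Winter rate [26]

$$
H(S|E)-H(S|S'), \tag{1}
$$

minimized over independent and identically distributed attacks with the observed statistics, is achievable against coherent attacks. Here $S$ and $S'$ are the two outputs of a retained block, and $E$ comprises a purification and the public messages.

In an *individual attack*, Eve treats all signals identically and measures each probe separately before the post-processing starts.

## III. The B92 protocol over a lossy and noisy channel

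In this section, we describe the protocol, list our assumptions and state the main result. The Pauli matrices are denoted by $X,Y,Z$.

### A. General procedure

Alice chooses $x=\pm1$ uniformly and sends

$$
|\varphi_x\rangle=\cos\tfrac\theta2\,|0\rangle+x\sin\tfrac\theta2\,|1\rangle,\qquad 0<\theta<\tfrac\pi2 .
$$

We write $c=\cos\theta$ for the overlap of the two states, and $s=\sin\theta$. The vertical and diagonal polarizations of Ref. [2] correspond to $\theta=45^\circ$.

Bob measures at random in the basis containing $|\varphi_+\rangle$ or in the basis containing $|\varphi_-\rangle$. His four outcomes have the POVM elements

$$
\tfrac14(1+y\,sX+z\,cZ),\qquad y,z=\pm1 . \tag{2}
$$

The outcomes with $z=-1$ are the conclusive ones, and $y$ is then his bit.

### B. Assumptions

1. Alice emits single photons, and only their polarization carries information about $x$.
2. Bob distinguishes a single photon from vacuum and multi-photon signals, as in Ref. [5]. The latter two count as no detection.
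3. Bob records all four outcomes of Eq. (2), as in Refs. [4–6]. The receiver of Ref. [2] would need a detector on the unused port of each polarizing beam splitter.
4. The statistics are symmetric. Each signal is detected with probability $\eta>0$. Given a detection, Bob's state has $\langle X\rangle=xb$ and $\langle Z\rangle=a$, with $a,b>0$.
5. All loss and noise are attributed to Eve.

The depolarizing channel with rate $p$ has $a=vc$ and $b=vs$, where $v=1-4p/3$. Its QBER on the conclusive outcomes is

$$
Q=\frac{1-v}{2(1-vc^2)} . \tag{3}
$$

### C. Main result

Define

$$
\kappa=\max\Big\{0,\;1-\frac{1-c}{\eta}\Big\},\qquad
\Omega=\sqrt{(1-\kappa^2-b^2)(1-a^2-b^2)} . \tag{4}
$$

**Theorem 1.** Under the above assumptions, the following statements hold.

1. If $\kappa ab>\tfrac43\Omega$, key can be distilled by classical post-processing.
2. If $\kappa ab>\Omega$, classical post-processing has a positive rate against individual attacks.
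3. If $\kappa ab\le\Omega$, an intercept–resend attack reproduces the statistics, and no protocol yields key.

## IV. Classical post-processing

In this section, we construct the post-processing in a form that covers all three protocols.

### A. Overview

We use the entanglement-based picture and condition on detection. Alice and Bob then share two qubits, and Eve holds a purification.

We allow fixed positive definite matrices $F_A$ and $F_B$, called filters, with the following property. For every sufficiently small real $h$, the operator $F^{1/2}e^{hX}F^{1/2}$ is a non-negative combination of that party's POVM elements. The filters are therefore never applied physically. They only enter the weights with which classical records are accepted.

Let $\mathcal S$ be the set of normalized states obtained by applying $F_A^{1/2}\otimes F_B^{1/2}$ to the states compatible with the statistics. We require every $\rho\in\mathcal S$ to satisfy

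$$
\langle X_A\rangle=\langle X_B\rangle=0,\quad \langle X_AX_B\rangle=b,\quad \langle Z_A\rangle\ge\kappa,\quad \langle Z_B\rangle\ge a, \tag{5}
$$

for fixed constants $0<b<1$ and $\kappa,a>0$.

Consider a block of $N$ rounds. Let $A_0,A_1$ be non-negative combinations of tensor products of operators $e^{hX_A}$ with small $h$, and let $B_0,B_1$ be of the same form for Bob. After filtering, each of them corresponds to a non-negative function of the classical record. We rescale each party's pair of functions by a common constant, so that they become the probabilities of outputting 0 and 1. With the remaining probability, the party rejects the block. Only acceptance or rejection is announced.

Let $\Psi$ purify $\rho^{\otimes N}$. Up to a common factor fixed by the statistics, Eve's state and the probability of the outputs $j,k$ are

$$
\sigma_{jk}=\mathrm{Tr}_{AB}[(A_j\otimes B_k)\Psi],\qquad p_{jk}=\mathrm{Tr}\,\sigma_{jk}.
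$$

By Eq. (5), $p_{jk}$ does not depend on $\rho$. Our rules change $j$ by reversing the sign of every $h$, so $p_{00}=p_{11}$ and $p_{01}=p_{10}$. We write $\mathcal A(\sigma,\tau)=\mathrm{Tr}\sqrt\sigma\sqrt\tau$ for the affinity.

**Lemma 1.** If $\inf_{\mathcal S}\mathcal A(\sigma_{00},\sigma_{11})>p_{01}$, key can be distilled. If $\inf_{\mathcal S}\|\sqrt{\sigma_{00}}\sqrt{\sigma_{11}}\|_1>p_{01}$, the rate against individual attacks is positive.

The proof is in Appendix A.

### B. Acceptance rule

Vectors in $\mathbb R^2$ have components labelled $A$ and $B$, and $w\cdot X=w_AX_A+w_BX_B$. Put

$$
\Sigma=\begin{pmatrix}1&b\\ b&1\end{pmatrix},\qquad J=\frac{b}{1-b^2}.
$$

The rule depends on two vectors $u,u'$ such that $\lambda=\Sigma^{-1}u'$ has non-negative components. From them we form

$$
\bar u=u+\tfrac12u',\qquad R=J(\bar u_B,\bar u_A),\qquad
M=\Sigma^{-1}\bar u+2R=\frac{(\bar u_A+b\bar u_B,\ \bar u_B+b\bar u_A)}{1-b^2}. \tag{6}
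$$

For $q\ge0$, define

$$
h(q)=M+\tfrac14\lambda\,(q-1),\qquad
V_A(q)=\tfrac12h_A(q)^2-b\,h_A(q)h_B(0)+\tfrac12b\,h_A(0)h_B(0).
$$

The function $V_B$ is defined by exchanging $A$ and $B$. For a finite set $\mathcal Q\subset[0,\infty)$ and a small $\epsilon>0$, Alice uses

$$
A_j=\sum_{q\in\mathcal Q}e^{-N\epsilon^2V_A(q)}\Big(e^{(-1)^j\epsilon h_A(q)X_A}\Big)^{\otimes N}. \tag{7}
$$

Bob uses the same expression with $A$ replaced by $B$. Each term favours records that are slightly biased towards one sign. The sum over $q$ hides the size of that bias from Eve.

### C. Key criterion

For $\rho\in\mathcal S$, define

$$
K(u)=u_A\frac{Y_A-\langle Y_A\rangle}{\langle Z_A\rangle}+u_B\frac{Y_B-\langle Y_B\rangle}{\langle Z_B\rangle},\qquad
C(u)=(\Sigma^{-1}u)\cdot X+iK(u),
$$

and let $\Delta(u)=\langle C(u)^\dagger C(u)\rangle$. These operators depend on the attack, but they appear only in the analysis.

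Since $i[X,Y]=-2Z$, we have $\langle i[w\cdot X,K(u)]\rangle=-2w\cdot u$ for every real vector $w$. It follows that

$$
\mathrm{Re}\,\langle(w\cdot X)\,C(u)\rangle=0,\qquad
\Delta(u)=\langle K(u)^2\rangle-u^{T}\Sigma^{-1}u. \tag{8}
$$

The square root of $\Delta$ is a seminorm, and the variance of $Y$ is at most 1. The triangle inequality therefore gives, for $u_A,u_B\ge0$,

$$
\Delta(u)\le(\alpha u_A+\beta u_B)^2,\qquad
\alpha^2=\frac1{\kappa^2}-\frac1{1-b^2},\quad \beta^2=\frac1{a^2}-\frac1{1-b^2}. \tag{9}
$$

**Proposition 1.** Suppose that $\lambda_A,\lambda_B\ge0$ and

$$
\Gamma:=2J\bar u_A\bar u_B+\tfrac3{16}b\lambda_A\lambda_B-\sup_{\mathcal S}\big[\Delta(u)+\tfrac12\Delta(u')\big]>0. \tag{10}
$$

Then key can be distilled with the rule (7), for suitable $\mathcal Q$, $\epsilon$ and $N$.

**Proposition 2.** If $4Ju_Au_B>\sup_{\mathcal S}\Delta(u)$ for some $u$, the rate against individual attacks is positive.

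Proposition 1 is proved in Appendices B and C, and Proposition 2 in Appendix D.

## V. Noise thresholds

In this section, we evaluate the two criteria for specific protocols.

### A. B92 protocol: proof of Theorem 1

Alice's preparation is equivalent to measuring $X_A$ on the state $\cos\frac\theta2|00\rangle+\sin\frac\theta2|11\rangle$. This state has $\langle Z_A\rangle=c$, which Eve cannot change. Separating detected from undetected rounds gives

$$
c\le\eta\,\langle Z_A\rangle_{\rm det}+1-\eta .
$$

Hence Eq. (5) holds with the $\kappa$ of Eq. (4) whenever $\kappa>0$. This is the case in parts 1 and 2.

We take $F_A=F_B=1$. Alice measures $X_A$ directly. For Bob, summing Eq. (2) over $z$ gives $\frac12(1+ysX)$, and

$$
e^{hX}=\cosh h\sum_{y=\pm1}\Big(1+\frac{y\tanh h}{s}\Big)\frac{1+ysX}{2}.
$$

The coefficients are non-negative for $|\tanh h|\le s$. Bob thus uses $y$ from every detection, conclusive or not, and needs $z$ only for testing.

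By Eqs. (4) and (9), $\alpha\beta/J=\Omega/(\kappa ab)$. If $\alpha$ or $\beta$ vanishes, we increase it slightly. This preserves Eq. (9) and the strict inequality assumed in the theorem.

*Part 1.* Choose

$$
u'=\frac{(1,b)}{\alpha+b\beta},\qquad u=\Big(\frac3{4\alpha},\frac3{4\beta}\Big)-\frac{u'}2 .
$$

Then $\lambda=(1,0)/(\alpha+b\beta)$, and both $u$ and $u'$ have positive components. They satisfy $\alpha u_A+\beta u_B=\alpha u'_A+\beta u'_B=1$. Equations (9) and (10) give

$$
\Gamma\ge\frac98\,\frac{J}{\alpha\beta}-\frac32=\frac98\Big(\frac{J}{\alpha\beta}-\frac43\Big)>0 .
$$

*Part 2.* Choose $u=(1/\alpha,1/\beta)$. Then $\Delta(u)\le4<4J/(\alpha\beta)$, so Proposition 2 applies.

*Part 3.* Expanding both sides shows that

$$
\Omega^2-\kappa^2a^2b^2=(1-b^2)\big[(1-a^2)(1-\kappa^2)-b^2\big].
$$

The hypothesis therefore says that $a^2+b^2/(1-\kappa^2)\le1$. Eve applies the map

$$
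|\varphi_x\rangle\mapsto\sqrt\eta\,|\chi_x\rangle\oplus\sqrt{1-\eta}\,|f_x\rangle ,
$$

where $\langle\chi_+|\chi_-\rangle=\kappa$ and $(1-\eta)\langle f_+|f_-\rangle=c-\eta\kappa$. Such unit vectors exist by Eq. (4). The map preserves the overlap $c$, so it is an isometry.

In the second branch, Eve sends vacuum. In the first, she performs the minimum-error measurement on $|\chi_\pm\rangle$. Its result $e=\pm1$ has mean $x\sqrt{1-\kappa^2}$. She then sends the state with Bloch vector $(eb/\sqrt{1-\kappa^2},\,0,\,a)$, whose length is at most 1.

This attack reproduces $\eta$, $a$ and $b$. Given Eve's result, Bob's system is independent of $x$, so no key can be obtained [15, 19]. ∎

### B. BB84 and six-state protocols with secret bases

Suppose that the test rounds show the statistics of a depolarizing channel, in every pair of bases, with QBER $Q=(1-v)/2$. Any state-independent loss short of total loss is allowed. The bases of the untested rounds are never announced.

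**Theorem 2.** Key can be distilled by classical post-processing for $Q<25/114$ in BB84, and for $Q<25/82$ in the six-state protocol.

*Proof.* Take $F_A=F_B=\mathrm{diag}(1,\mu)$ with $0<\mu<1$. For $0\le k\le\sqrt\mu$,

$$
F^{1/2}(1\pm kX)F^{1/2}=(1-k\sqrt\mu)|0\rangle\langle0|+(\mu-k\sqrt\mu)|1\rangle\langle1|+2k\sqrt\mu\,|\pm\rangle\langle\pm| .
$$

The coefficients are non-negative, so these filters are admissible. The combination mixes outcomes from two bases, which is why the bases must stay secret.

The statistics in the $X$ and $Z$ bases fix all the quantities in Eq. (5). With $D=(1+v)(1+\mu^2)+2(1-v)\mu$, they are

$$
b=\frac{4v\mu}{D},\qquad \langle Z_A\rangle=\langle Z_B\rangle=\kappa=a=\frac{(1+v)(1-\mu^2)}{D}.
$$

For small $\mu$, this gives

$$
J=\frac{4\mu}{1+v}\,v+O(\mu^2),\qquad \alpha^2=\beta^2=\frac{4\mu}{1+v}\,(1-v)+O(\mu^2).
$$

Choose $u=u'=(1,1)$, so that $\lambda=(1,1)/(1+b)$. The first two terms of Eq. (10) add up to

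$$
\frac92J+\frac{3b}{16(1+b)^2}=\frac{75}{16}J+O(\mu^2).
$$

In BB84, Eq. (9) bounds the last term of Eq. (10) by $6\alpha^2$. Hence $\Gamma>0$ for small $\mu$ if $\frac{75}{16}v>6(1-v)$, that is, if $v>32/57$.

In the six-state protocol, the statistics also give $\langle Y_A\rangle=\langle Y_B\rangle=0$ and $\langle Y_AY_B\rangle=-b$. Equation (8) then yields $\Delta(u)=2(1-b)\alpha^2$, so the last term is at most $3\alpha^2$. Hence $\Gamma>0$ for small $\mu$ if $\frac{75}{16}v>3(1-v)$, that is, if $v>16/41$. ∎

## VI. Results and discussion

Here we evaluate Theorem 1 for the depolarizing channel and compare both theorems with earlier work. All new entries in the tables come from the closed formulas.

For $\eta=1$, and in the limit $\theta\to0$ at fixed $\eta$, the ratio in Theorem 1 becomes

$$
\frac{\kappa ab}{\Omega}\bigg|_{\eta=1}=\frac{v^2c^2}{1-v^2},\qquad
\lim_{\theta\to0}\frac{\kappa ab}{\Omega}=\frac{v^2}{\sqrt{(1-v^2)(1/\eta-v^2)}} .
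$$

Without loss, key can therefore be distilled for $v^2>4/(4+3c^2)$, and it is impossible for $v^2\le1/(1+c^2)$.

**Table I.** Noise thresholds of B92. The last column is also the exact threshold against individual attacks. In the last three rows, the earlier values are for the best angle found in those works.

| Signal states | $\eta$ | Quantity | Earlier value | This work, coherent attacks | No key from |
|---|---|---|---|---|---|
| $\theta=45^\circ$ | 1 | $Q$ | 4.8% (used in [2]) | 12.83% | 15.51% |
| $c=0.6958$ | 1 | $p$ | 6.5% [6] | 10.76% | 13.44% |
| $\theta\to0$ | 1 | $p$ | 6.5% [6] | 18.31% | 21.97% |
| $\theta\to0$ | 0.8 | $p$ | 2.3% [5] | 15.30% | 19.10% |
| $\theta\to0$ | 0.5 | $p$ | 1.2% [5] | 10.12% | 13.76% |

**Table II.** QBER thresholds under classical post-processing.

| Protocol | Exact limit with public bases [11–13] | This work, secret bases | Entanglement limit |
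|---|---|---|---|
| BB84 | 20% | 21.93% | 25% |
| Six-state | 27.64% | 30.49% | 33.33% |

Firstly, the gain for B92 does not come only from the choice of angle. The second row of Table I uses the same states and the same measurement as Ref. [6]. At high loss and small $\theta$, the tolerable rate is $p\simeq27\eta/128$, while no protocol can exceed $p\simeq3\eta/8$. Our threshold is thus $9/16$ of the upper bound in this regime.

Secondly, a QBER threshold that ignores loss is not a security condition for B92. Take $\theta=45^\circ$ and $Q=4.8\%$, the operating point of Ref. [2]. By Theorem 1, key can be distilled for $\eta\ge0.591$, and intercept–resend explains the data for $\eta\le0.507$. A simulator can apply this test directly, since it needs only $\eta$ and the averages $b=\langle xy\rangle/s$ and $a=\langle z\rangle/c$.

Thirdly, Table II does not contradict Refs. [11–13]. It shows that the public announcement of the bases is essential to their converses. Part of the secrecy that is bound after sifting can be distilled from the unsifted records of the same devices.

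Lastly, our results concern thresholds and not throughput. Long blocks are accepted with small probability, so the guaranteed rates are positive but can be extremely low. We do not claim to exceed the bit rate of Ref. [2], and we give no finite-key estimate.

## VII. Conclusion and outlook

We have replaced the fixed QBER threshold of qkdSim by a proved criterion that depends on the signal overlap, the loss and the noise. It is exact against individual attacks. Against coherent attacks, it locates the critical value of $\kappa ab/\Omega$ between 1 and 4/3. The same construction takes BB84 and the six-state protocol past their exact sifted limits with no change of hardware.

The exact thresholds against coherent attacks remain open for all three protocols, and we do not claim that our constants are optimal. Finding acceptance rules with useful rates in the newly accessible noise range is a natural next step.

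## Appendix A: Advantage distillation

Here we prove Lemma 1.

Take $m$ accepted blocks. Alice draws a uniform bit $S$ and announces its sum modulo 2 with each of her $m$ output bits. Bob adds these announcements to his own bits. He accepts if all $m$ results have the same value, which he calls $S'$. Grouping $Nm$ rounds in advance, and discarding the group after any failure, makes this a procedure of fixed block length with positive success probability.

Put $r=p_{01}/p_{00}$ and $\gamma=\mathcal A(\sigma_{00},\sigma_{11})/p_{00}$. By hypothesis, $r<\gamma_0:=\inf_{\mathcal S}\gamma\le1$. Bob's error probability is $e_m=r^m/(1+r^m)$, so

$$
H(S|S')=O(m\,r^m).
$$

Given $S=S'=j$, Eve holds $\tau_j^{\otimes m}$, where

$$
\tau_0=\frac{\sigma_{00}\oplus\sigma_{11}}{2p_{00}},\qquad \tau_1=\frac{\sigma_{11}\oplus\sigma_{00}}{2p_{00}} .
$$

We use the Nussbaum–Szkoła bound [27]. For states $\sum_k\lambda_k|k\rangle\langle k|$ and $\sum_l\nu_l|l'\rangle\langle l'|$, define the distributions $P_0(k,l)=\lambda_k|\langle k|l'\rangle|^2$ and $P_1(k,l)=\nu_l|\langle k|l'\rangle|^2$. With equal priors, every measurement confuses the two states with probability at least $\frac14\sum\min(P_0,P_1)$. For tensor powers of the states, the distributions are the corresponding products.

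For $\tau_0$ and $\tau_1$, we have $\sum\sqrt{P_0P_1}=\gamma$. Under the distribution $\sqrt{P_0P_1}/\gamma$, the variable $L=\ln(P_0/P_1)$ has mean zero, because exchanging the two direct summands reverses its sign. Moreover, $\sqrt{P_0P_1}\,L^2\le4(\sqrt{P_0}-\sqrt{P_1})^2$, so its variance is at most $8/\gamma$. Jensen's inequality gives

$$
\sum\min(P_0^{\otimes m},P_1^{\otimes m})=\gamma^m\,\mathbb E\,e^{-|L_1+\dots+L_m|/2}\ge\gamma_0^m\,e^{-\sqrt{2m/\gamma_0}} .
$$

The conditional entropy is at least the conditional min-entropy, which is at least the minimal error probability. Telling Eve whether $S=S'$ can only reduce her uncertainty. Therefore

$$
H(S|E)\ge\tfrac14(1-e_m)\,\gamma_0^m\,e^{-\sqrt{2m/\gamma_0}} .
$$

Since $\gamma_0>r$, one finite $m$ makes Eq. (1) positive uniformly over $\mathcal S$. The reduction of Section II then gives the first claim.

In an individual attack, Eve's states are replaced by the distributions of her outcomes. Their affinity is at least $\|\sqrt{\sigma_{00}}\sqrt{\sigma_{11}}\|_1$ [28]. The same argument gives the second claim. ∎

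## Appendix B: A lower bound on the affinity

From now on, $\mathbb E$ denotes the average over a real variable $t$ with density $\frac12\,\mathrm{sech}(\pi t/2)$. This density is even, with $\mathbb Et^2=1$ and $\mathbb Et^4=5$.

Averaging equally over $t+i$ and $t-i$ gives the harmonic measure of the strip $|\mathrm{Im}\,\zeta|\le1$ at $\zeta=0$. Let $f$ be bounded and continuous on this strip and analytic inside it. Then $f(0)$ equals the harmonic average of $f$. For matrix-valued $f$, $\ln\|f(0)\|_2$ is at most the harmonic average of $\ln\|f\|_2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm [23].

**Lemma 2.** Let $\Psi$ purify a state $\varrho$ on $AB$. Let $W_0,W_1$ be positive definite, and put $\sigma_j=\mathrm{Tr}_{AB}[W_j\Psi]$. For every operator-valued function $G$ that is bounded and continuous on the strip and analytic inside it,

$$
\ln\mathcal A(\sigma_0,\sigma_1)\ge2\ln|\langle G(0)\rangle|
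-\tfrac12\mathbb E\ln\langle G^\dagger W_0^{-1}G\rangle_{t+i}
-\tfrac12\mathbb E\ln\langle GW_1^{-1}G^\dagger\rangle_{t-i}.
$$

The expectations $\langle\cdot\rangle$ are taken in $\varrho$, and the subscripts give the argument of $G$.

*Proof.* Up to an isometry and a transposition, $\sigma_j=\sqrt\varrho\,W_j\sqrt\varrho$. These operators are invertible on the support of $\varrho$. On that support, define

$$
\Xi(\zeta)=\sigma_0^{-(1-i\zeta)/4}\,\sqrt\varrho\,G(\zeta)\sqrt\varrho\;\sigma_1^{-(1+i\zeta)/4}.
$$

At the centre of the strip, the Cauchy–Schwarz inequality gives

$$
|\langle G(0)\rangle|^2=\big|\mathrm{Tr}[\sigma_0^{1/4}\,\Xi(0)\,\sigma_1^{1/4}]\big|^2\le\mathcal A(\sigma_0,\sigma_1)\,\|\Xi(0)\|_2^2 .
$$

The operator $W_j^{1/2}\sqrt\varrho\,\sigma_j^{-1}\sqrt\varrho\,W_j^{1/2}$ is a projector, so $\sqrt\varrho\,\sigma_j^{-1}\sqrt\varrho\le W_j^{-1}$. Imaginary powers of $\sigma_j$ are unitary. Hence

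$$
\|\Xi(t+i)\|_2^2\le\langle G^\dagger W_0^{-1}G\rangle_{t+i},\qquad
\|\Xi(t-i)\|_2^2\le\langle GW_1^{-1}G^\dagger\rangle_{t-i}.
$$

Bounding $\ln\|\Xi(0)\|_2$ by its harmonic average completes the proof. ∎

## Appendix C: Analysis of the acceptance rule

Here we prove Proposition 1. Write $\Theta(q)=h(q)\cdot X$ and $V(q)=V_A(q)+V_B(q)$. The definitions in Section IV B give

$$
V_A(q)+V_B(q')=\tfrac12\big\langle(h_A(q)X_A-h_B(q')X_B)^2\big\rangle+\tfrac1{16}b\lambda_A\lambda_B\,qq'. \tag{C1}
$$

### 1. Test function

Define

$$
g(\zeta)=-i\Big[K(u)+\zeta\,(R+\tfrac12\lambda)\cdot X+\tfrac14\zeta^2K(u')\Big].
$$

It satisfies $\langle g\rangle=0$ and $g(\bar\zeta)^\dagger=-g(\zeta)$. We claim that, for every $\rho\in\mathcal S$,

$$
\mathbb E\Big[\tfrac12\langle\Theta^2\rangle-V-\big\langle(\Theta-g)^\dagger(\Theta-g)\big\rangle\Big]\ge\Gamma, \tag{C2}
$$

where $\Theta$ and $V$ are evaluated at $q=t^2$, and $g$ at $\zeta=t+i$.

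By Eq. (C1), the first two terms equal $2b\,h_Ah_B-\frac1{16}b\lambda_A\lambda_Bt^4$. Using $\mathbb E(t^2-1)=0$, $\mathbb E(t^2-1)^2=4$ and $\mathbb Et^4=5$, their average is

$$
2bM_AM_B+\tfrac3{16}b\lambda_A\lambda_B .
$$

For the last term, we use $\zeta^2=t^2-1+2it$ and Eq. (6) to write

$$
\Theta-g=\big[R\cdot X+C(u)\big]+\tfrac14\zeta^2\big[R\cdot X+C(u')\big]-\tfrac14\bar\zeta^2\,R\cdot X .
$$

On the line $\zeta=t+i$, we have $\mathbb E\zeta^2=\mathbb E\zeta^4=0$ and $\mathbb E|\zeta|^4=8$. The functions $1$, $\zeta^2/4$ and $\bar\zeta^2/4$ are therefore orthogonal, with squared norms $1$, $\frac12$ and $\frac12$. Together with Eq. (8), this gives

$$
\mathbb E\big\langle(\Theta-g)^\dagger(\Theta-g)\big\rangle=2R^T\Sigma R+\Delta(u)+\tfrac12\Delta(u').
$$

Substituting Eq. (6) gives $2bM_AM_B-2R^T\Sigma R=2J\bar u_A\bar u_B$. This proves Eq. (C2).

### 2. Truncation

Lemma 2 needs a bounded function, and Eq. (7) needs a finite set $\mathcal Q$.

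We replace $g(\zeta)$ by $g(\ell\tanh(\zeta/\ell))$ with $\ell\ge2$. On the strip, $\ell\tanh(\zeta/\ell)$ is analytic, is bounded in modulus by $\min(\ell,2|\zeta|)$, and tends to $\zeta$ as $\ell\to\infty$. The identities $\langle g\rangle=0$ and $g(\bar\zeta)^\dagger=-g(\zeta)$ are preserved.

We also replace $t^2$ by a non-negative function $q(t)$ with finitely many values that is close to $t^2$ in mean square. Its set of values is $\mathcal Q$.

By Eq. (5), the operator coefficients of $g$ are bounded uniformly on $\mathcal S$. Dominated convergence therefore lets us fix $\ell$ and $q(t)$ so that the left side of Eq. (C2) is at least $\Gamma/2$ for every $\rho\in\mathcal S$. All remainder terms below are then uniform in $t$, $\rho$ and $N$.

### 3. Probability of disagreement

Equation (7) gives

$$
p_{01}=\sum_{q,q'\in\mathcal Q}e^{-N\epsilon^2[V_A(q)+V_B(q')]}\Big\langle e^{\epsilon(h_A(q)X_A-h_B(q')X_B)}\Big\rangle^N .
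$$

The exponent inside the expectation has mean zero, and the last term of Eq. (C1) is non-negative. Expanding to second order in $\epsilon$ therefore gives

$$
p_{01}\le|\mathcal Q|^2\,e^{N\,O(\epsilon^3)}. \tag{C3}
$$

### 4. Affinity of Eve's states

We apply Lemma 2 with $\varrho=\rho^{\otimes N}$, $W_j=A_j\otimes B_j$ and $G=(e^{\epsilon g})^{\otimes N}$.

Every term in the double sum for $W_j$ is positive definite. Keeping only one term and inverting gives, for each $q\in\mathcal Q$,

$$
W_j^{-1}\le e^{N\epsilon^2V(q)}\big(e^{-(-1)^j\epsilon\Theta(q)}\big)^{\otimes N}.
$$

At the boundary points $t\pm i$, we use this bound with $q=q(t)$.

On the upper boundary, with $g=g(t+i)$, all first moments vanish and

$$
\ln\big\langle e^{\epsilon g^\dagger}e^{-\epsilon\Theta}e^{\epsilon g}\big\rangle
=\epsilon^2\Big[\mathrm{Re}\langle g^2\rangle+\big\langle(\Theta-g)^\dagger(\Theta-g)\big\rangle-\tfrac12\langle\Theta^2\rangle\Big]+O(\epsilon^3).
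$$

Since $g(t-i)=-g(t+i)^\dagger$, the lower boundary gives the same expression with $\epsilon$ replaced by $-\epsilon$.

At the centre, the mean-value property applied to $\langle g(\zeta)^2\rangle$ gives

$$
2\ln\big|\langle e^{\epsilon g(0)}\rangle\big|=\epsilon^2\,\mathbb E\,\mathrm{Re}\langle g(t+i)^2\rangle+O(\epsilon^3).
$$

In Lemma 2, the terms containing $\langle g^2\rangle$ cancel. The remaining coefficient of $N\epsilon^2$ is the truncated left side of Eq. (C2). Thus

$$
\ln\mathcal A(\sigma_{00},\sigma_{11})\ge N\big[\tfrac12\epsilon^2\Gamma-O(\epsilon^3)\big]. \tag{C4}
$$

### 5. Result

Choose $\epsilon$ small enough that every factor in Eq. (7) is admissible and that each $O(\epsilon^3)$ term in Eqs. (C3) and (C4) is at most $\epsilon^2\Gamma/8$. Then

$$
\inf_{\mathcal S}\frac{\mathcal A(\sigma_{00},\sigma_{11})}{p_{01}}\ge|\mathcal Q|^{-2}\,e^{N\epsilon^2\Gamma/4}.
$$

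The right side exceeds 1 for large $N$, and Lemma 1 applies. ∎

## Appendix D: Individual attacks

Here we prove Proposition 2. Take $N=1$, and let $M$ be given by Eq. (6) with $\bar u=u$. Put $\Theta=M\cdot X$, and choose $A_j=e^{(-1)^j\epsilon M_AX_A}$ and $B_j=e^{(-1)^j\epsilon M_BX_B}$.

Direct substitution gives

$$
M\cdot u=M_A^2+M_B^2-2bM_AM_B=u^T\Sigma^{-1}u+4Ju_Au_B .
$$

In particular, $p_{01}=1+\frac12\epsilon^2M\cdot u+O(\epsilon^3)$.

The trace norm of an operator is at least the modulus of its trace against any unitary. Taking the unitary $e^{i\epsilon K(u)}$, we find

$$
\begin{aligned}
\|\sqrt{\sigma_{00}}\sqrt{\sigma_{11}}\|_1&=\|e^{\epsilon\Theta/2}\rho\,e^{-\epsilon\Theta/2}\|_1
\ge\big|\langle e^{-\epsilon\Theta/2}e^{i\epsilon K(u)}e^{\epsilon\Theta/2}\rangle\big|\\
&=1+\epsilon^2\big[M\cdot u-\tfrac12\langle K(u)^2\rangle\big]+O(\epsilon^3).
\end{aligned}
$$

By Eq. (8), this exceeds $p_{01}$ by $\frac12\epsilon^2[4Ju_Au_B-\Delta(u)]+O(\epsilon^3)$, uniformly on $\mathcal S$. For small $\epsilon$, the second part of Lemma 1 applies. ∎
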